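# A short proof of the nondegeneracy of the spectral norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give a short proof of Oh's theorem that the spectral pseudo-norm on the Hamiltonian diffeomorphism group of a closed symplectic manifold $(M,\omega)$ is an invariant norm. Nondegeneracy is deduced from continuity, spectrality and the triangle inequality alone, by perturbing two Hamiltonians with one function which translates their action spectra by different amounts. The argument uses no existence theorem for pseudo-holomorphic curves, no energy-capacity or Poisson bracket inequality, and no computation of a spectral invariant. In an independent second part we record how the classical cap action gives Oh's lower bounds by areas of curves.

The manifold $M$ is closed and connected throughout.

MSC-class: 53D35, 53D40

### Contents

§1. Introduction and statement of the main results

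§2. Preliminaries

*PART I: THE SPECTRAL NORM*

§3. Formal properties of the spectral norm

§4. Translation of the action spectrum

§5. Proof of nondegeneracy

*PART II: LOWER BOUNDS BY AREAS*

§6. The cap action and the homological area of $\phi$

## §1. Introduction and statement of the main results

This paper concerns the main theorem of [Oh2], which turns the spectral invariants of [Oh1] into a norm on $Ham(M,\omega)$. Our aim is to show that this theorem follows in a few lines from the general properties of those invariants.

A *Hamiltonian* will be a smooth function $H:[0,1]\times M\to\mathbb R$ such that each $H_t$ has mean zero. Its flow is $\phi_H^t$, and $H\mapsto\phi$ means $\phi_H^1=\phi$. Hamiltonians form a group under the operations
$$
H\#K(t,x)=H(t,x)+K(t,(\phi_H^t)^{-1}(x)),\qquad \overline H(t,x)=-H(t,\phi_H^t(x)),\tag{1.1}
$$
which generate $\phi_H^t\phi_K^t$ and $(\phi_H^t)^{-1}$. The Hofer norm is given by
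$$
E^-(H)=\int_0^1-\min H_t\,dt,\qquad \|H\|=E^-(H)+E^-(\overline H),\qquad \|\phi\|=\inf_{H\mapsto\phi}\|H\|.
$$
Write $\rho(H)=\rho(H;1)$ for the spectral invariant of the unit $1\in QH^*(M)$, and put
$$
\gamma(H)=\rho(H)+\rho(\overline H),\qquad \gamma(\phi)=\inf_{H\mapsto\phi}\gamma(H).\tag{1.2}
$$

**Theorem I [Theorem I, Oh2].** *The function $\gamma$ is nonnegative, and for $\phi,\psi\in Ham(M,\omega)$ the following hold:*

1. *$\gamma(\phi)=0$ if and only if $\phi=id$;*
2. *$\gamma(\eta\phi\eta^{-1})=\gamma(\phi)$ for every symplectic diffeomorphism $\eta$;*
3. *$\gamma(\phi\psi)\le\gamma(\phi)+\gamma(\psi)$;*
4. *$\gamma(\phi^{-1})=\gamma(\phi)$;*
5. *$\gamma(\phi)\le\|\phi\|$.*

The substance of the theorem is nondegeneracy, the implication $\gamma(\phi)=0\Rightarrow\phi=id$. Norms of this type go back to Viterbo [V] and, on aspherical manifolds, to Schwarz [Sc]. We know of three earlier approaches to the general case.

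Oh [Oh2] bounds $\gamma(\phi)$ from below, for nondegenerate $\phi$, by the area of a pseudo-holomorphic curve. He produces the curve by adiabatic degeneration of the pants product, and reaches degenerate $\phi$ through Banyaga's simplicity theorem [Ba]. The proof of [Theorem 12.4.4, MS] also goes through pseudo-holomorphic curves.

Usher [U2], following Frauenfelder, Ginzburg and Schlenk [FGS], proves an energy-capacity inequality in two steps. The first is the bound $\rho(F)\le\gamma(\phi)$ for functions $F$ whose support is displaced by $\phi$. The second is the evaluation $\rho(F)=-\min F$ for slow autonomous $F$, for which he needs a further result of Floer theory.

Polterovich and Rosen [Proposition 4.6.2, PR] derive nondegeneracy from a Poisson bracket inequality for the homogenization of $\rho$. See [Ka] for a discussion and a Lagrangian version.

Our proof runs as follows. If $H\mapsto\phi$, the triangle inequality confines all the differences
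$$
\rho(H\#K)-\rho(K)
$$
to the interval $[-\rho(\overline H),\rho(H)]$, whose length is $\gamma(H)$. So it suffices to make this difference move. When $\phi\ne id$, we can choose $K\mapsto\psi$ so that $\psi$ and $\phi\psi$ have no common fixed point. Let $g$ be a function equal to a constant $c$ near $\operatorname{Fix}\psi$ and to $c+1$ near $\operatorname{Fix}(\phi\psi)$. Replacing $K$ by $K\#\epsilon g$ translates the two action spectra rigidly and changes the difference by exactly $-\epsilon$. Hence $\gamma(\phi)\ge\epsilon$.

Both ingredients have been used before. Following a spectral invariant along a rigidly translated spectrum is the device of Ostrover [Os]. It is the mechanism of Usher's first step [Proposition 3.1, U2], and Lemma 4.1 is a form of it. The Morse function with all its critical points in a prescribed open set, used in Lemma 4.2, is borrowed from Seyfaddini [Se], who combines it with the same device to obtain *upper* bounds for spectral invariants.

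What appears to be new is to apply the device twice, with the same function and two different constants. The unknown values of $\rho$ then cancel, so no lower bound for an individual spectral invariant is needed. This removes Usher's second step, and it removes homogenization and the Poisson bracket inequality. Degenerate $\phi$ need no separate treatment.

The proof in [Oh2] also yields lower bounds by areas of curves. These play no role in our proof of Theorem I, but we include them for completeness. Let $\phi$ be nondegenerate, and let $J'=\{J'_t\}_{t\in\mathbb R}$ be a smooth family of compatible almost complex structures with $J'_{t+1}=\phi^*J'_t$. Consider the equation
$$
\frac{\partial v}{\partial\tau}+J'_t\frac{\partial v}{\partial t}=0,\qquad \phi(v(\tau,t+1))=v(\tau,t),\qquad \int_{\mathbb R\times[0,1]}v^*\omega<\infty .\tag{1.3}
$$
Take the infimum of the areas of the non-constant solutions of (1.3) and of the non-constant $J'_t$-holomorphic spheres, and let $A(\phi)$ be the supremum of this number over $J'$. Its refinement $A(\phi;1)$, the *homological area*, is recalled in §6.

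**Theorem II [Theorems II and III, Oh2].** *Let $(M,\omega)$ be strongly semi-positive and let $\phi$ be nondegenerate. For each $J'$ and each $q\notin\operatorname{Fix}\phi$, there is a non-constant solution of (1.3) or a non-constant $J'_0$-holomorphic sphere which passes through $q$ and has area at most $\gamma(\phi)$. Moreover*
$$
A(\phi)\le\gamma(\phi),\qquad A(\phi;1)\le\gamma(\phi).
$$

We claim no novelty for the proof of Theorem II, which is the cap action argument of Floer [Fl] and Schwarz [Sc]. The application to $C^1$-small diffeomorphisms [Theorem IV, Oh2] is not treated here.

The paper is organized as follows. Section 2 states the properties of $\rho$ that we use, all of which belong to the background from which [Oh2] starts. Part I, consisting of §§3–5, proves Theorem I. Part II proves Theorem II. A reader who knows spectral invariants and wants only nondegeneracy can read §4 and §5 alone.

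In [Oh2] the manifold is strongly semi-positive and rational. Part I uses neither hypothesis beyond the validity of Theorem 2.1.

## §2. Preliminaries

*2.1. The action functional and the action spectrum*

Our sign convention is $dH_t=\omega(X_{H_t},\cdot)$. The action of a contractible loop $z$ with a bounding disc $w$ is
$$
\mathcal A_H([z,w])=-\int w^*\omega-\int_0^1H(t,z(t))\,dt.\tag{2.1}
$$
The set $\operatorname{Spec}(H)$ consists of the values (2.1) on the contractible closed orbits $z(t)=\phi_H^t(p)$, $p\in\operatorname{Fix}\phi_H^1$, with all their bounding discs.

A diffeomorphism is *nondegenerate* if $1$ is not an eigenvalue of its derivative at any fixed point, and $H$ is nondegenerate if $\phi_H^1$ is. In that case $\operatorname{Fix}\phi_H^1$ is finite. Since $\omega(\pi_2(M))$ is countable, $\operatorname{Spec}(H)$ is then countable. By standard transversality, the nondegenerate elements form an open dense subset of $Ham(M,\omega)$ in the $C^\infty$-topology.

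*2.2. Spectral invariants*

**Theorem 2.1 [Oh1], [U1].** *The function $\rho=\rho(\cdot\,;1)$ has the following properties.*

1. **(Triangle inequality)** $\rho(H\#K)\le\rho(H)+\rho(K)$.
2. **(Continuity)** $\rho(H)-\rho(K)\le E^-(H-K)\le\|H-K\|$.
3. **(Spectrality)** $\rho(H)\in\operatorname{Spec}(H)$ *if $H$ is nondegenerate.*
4. **(Normalization)** $\rho(0)=0$.
5. **(Symplectic invariance)** $\rho(H\circ\eta^{-1})=\rho(H)$ *for every symplectic diffeomorphism $\eta$.*

Properties (1), (2), (4) and (5) are in [Theorem I and Theorem 5.3, Oh1]. Property (3), a standing assumption in [Oh2], is [Theorem II, Oh1] in the rational case and [Corollary 1.5, U1] in general. See also the lists in [§2, U2] and [§1.1, Se].

**Remark 2.2.** Spectrality is often stated for one-periodic $H$, and this implies the form above. Let $\zeta$ range over the convex set of smooth nondecreasing maps $[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The Hamiltonian $H^\zeta(t,x)=\zeta'(t)H(\zeta(t),x)$ is one-periodic and has the same time-one map and spectrum as $H$. For nondegenerate $H$, the continuous function $\zeta\mapsto\rho(H^\zeta)$ takes values in a countable set, so it is constant. Since $\|H^\zeta-H\|$ can be made arbitrarily small, $\rho(H)=\rho(H^\zeta)\in\operatorname{Spec}(H)$.

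## PART I: THE SPECTRAL NORM

## §3. Formal properties of the spectral norm

We first check the statements of Theorem I other than nondegeneracy, by the usual arguments. Since $H\#\overline H=0$, we have $\gamma(H)\ge\rho(0)=0$. Taking $H=0$ then gives $\gamma(id)=0$.

*Proof of (2).* The map $H\mapsto H\circ\eta^{-1}$ is a bijection from the Hamiltonians generating $\phi$ to those generating $\eta\phi\eta^{-1}$. It commutes with inversion and preserves $\rho$. ∎

*Proof of (3).* Let $H\mapsto\phi$ and $K\mapsto\psi$. The inverse of $H\#K$ is $\overline K\#\overline H$, so
$$
\gamma(\phi\psi)\le\rho(H\#K)+\rho(\overline K\#\overline H)\le\gamma(H)+\gamma(K).
$$
Take the infimum over $H$ and $K$. ∎

*Proof of (4).* We have $H\mapsto\phi$ exactly when $\overline H\mapsto\phi^{-1}$, and $\gamma(\overline H)=\gamma(H)$. ∎

*Proof of (5).* Continuity and normalization give $\rho(H)\le E^-(H)$. Adding the same inequality for $\overline H$ gives $\gamma(H)\le\|H\|$. ∎

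## §4. Translation of the action spectrum

**Lemma 4.1.** *Let $\theta\in Ham(M,\omega)$ be nondegenerate. Let $g:M\to\mathbb R$ be a smooth function of mean zero which equals a constant $c$ on an open neighborhood $V$ of $\operatorname{Fix}\theta$. Then there is $\epsilon_0=\epsilon_0(\theta,g)>0$ such that*
$$
\rho(F\#sg)=\rho(F)-sc\tag{4.1}
$$
*for all $s\in[0,\epsilon_0]$ and all $F\mapsto\theta$.*

*Proof.* The map $\theta$ has no fixed point in the compact set $M\setminus V$. Choose $\epsilon_0>0$ so that the same holds for $\theta\phi_g^s$ when $0\le s\le\epsilon_0$. This choice does not involve $F$.

The flow of $F\#sg$ is $\phi_F^t\phi_g^{st}$, and it agrees with $\phi_F^t$ on $V$ because $dg=0$ there. So $F\#sg$ is nondegenerate and has the same closed orbits as $F$, namely $z(t)=\phi_F^t(p)$ with $p\in\operatorname{Fix}\theta$. Along such an orbit, (1.1) gives
$$
(F\#sg)(t,z(t))=F(t,z(t))+sg(p)=F(t,z(t))+sc .
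$$
Therefore $\operatorname{Spec}(F\#sg)=\operatorname{Spec}(F)-sc$. By spectrality, the continuous function $s\mapsto\rho(F\#sg)+sc$ maps $[0,\epsilon_0]$ into the countable set $\operatorname{Spec}(F)$. Hence it is constant. ∎

The next lemma provides the two diffeomorphisms to which Lemma 4.1 will be applied.

**Lemma 4.2.** *For every $\phi\ne id$ in $Ham(M,\omega)$ there is $\psi\in Ham(M,\omega)$ such that $\psi$ and $\phi\psi$ are nondegenerate and have no common fixed point.*

*Proof.* Since $M$ is connected, any finite subset can be moved by a diffeomorphism into the nonempty open set $M\setminus\operatorname{Fix}\phi$. Doing this to the critical points of a Morse function, we obtain a function $f$ with $X_f\ne0$ on the compact set $\operatorname{Fix}\phi$. For a Riemannian distance $d$, the quotient $d(x,\phi_f^t(x))/t$ tends to $|X_f(x)|$ uniformly as $t\to0^+$. So for small $t>0$ the map $\phi_f^t$ belongs to the open set
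$$
\mathcal O=\{\psi\in Ham(M,\omega)\mid \operatorname{Fix}\psi\cap\operatorname{Fix}\phi=\emptyset\}.
$$
Nondegeneracy of $\psi$ and nondegeneracy of $\phi\psi$ are open dense conditions on $\psi$, so some $\psi\in\mathcal O$ satisfies both. A point fixed by $\psi$ and by $\phi\psi$ would be fixed by $\phi$, which is impossible for $\psi\in\mathcal O$. ∎

## §5. Proof of nondegeneracy

The following statement completes the proof of Theorem I.

**Theorem 5.1.** *If $\phi\ne id$, then $\gamma(\phi)>0$.*

*Proof.* Take $\psi$ from Lemma 4.2 and fix $K\mapsto\psi$. The finite sets $\operatorname{Fix}\psi$ and $\operatorname{Fix}(\phi\psi)$ are disjoint, so some smooth function equals $0$ near the first and $1$ near the second. Subtracting its mean, we obtain a function $g$ of mean zero and a constant $c$ with
$$
g=c\ \text{ near }\operatorname{Fix}\psi,\qquad g=c+1\ \text{ near }\operatorname{Fix}(\phi\psi).
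$$
Put $\epsilon=\min\{\epsilon_0(\psi,g),\epsilon_0(\phi\psi,g)\}>0$.

Now let $H\mapsto\phi$ be arbitrary, so that $H\#K\mapsto\phi\psi$. Then
$$
\begin{aligned}
\rho(K)-\epsilon c&=\rho(K\#\epsilon g)\\
&\le\rho(\overline H)+\rho(H\#K\#\epsilon g)\\
&=\rho(\overline H)+\rho(H\#K)-\epsilon(c+1)\\
&\le\rho(\overline H)+\rho(H)+\rho(K)-\epsilon(c+1).
\end{aligned}
$$
The two equalities are Lemma 4.1, and the two inequalities are the triangle inequality. After cancellation, $\gamma(H)\ge\epsilon$. Since $\epsilon$ was chosen before $H$, we conclude that $\gamma(\phi)\ge\epsilon$. ∎

**Remark 5.2.** Sections 4 and 5 use only properties (1)–(3) of Theorem 2.1. In particular, they use neither symplectic invariance nor homotopy invariance, and they apply unchanged to $\rho(\cdot\,;e)$ for any nonzero idempotent $e\in QH^*(M)$. Spectrality cannot be omitted, since $\rho\equiv0$ has the other four properties.

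## PART II: LOWER BOUNDS BY AREAS

## §6. The cap action and the homological area of $\phi$

In this section $(M^{2n},\omega)$ is strongly semi-positive and $\phi$ is nondegenerate. By Remark 2.2 we may take the Hamiltonians $H\mapsto\phi$ to be one-periodic.

*6.1. Background from Floer theory*

Put $J_t=(\phi_H^t)_*J'_t$. The substitution $u(\tau,t)=\phi_H^t(v(\tau,t))$ turns (1.3) into Floer's equation
$$
\frac{\partial u}{\partial\tau}+J_t\Big(\frac{\partial u}{\partial t}-X_H(u)\Big)=0\tag{6.1}
$$
on $\mathbb R\times S^1$, and it turns the area of $v$ into the energy of $u$. A trajectory from a capped orbit $x$ to a capped orbit $y$ has energy $\mathcal A_H(x)-\mathcal A_H(y)$.

For generic $J$ the pair $(H,J)$ is Floer regular. A chain of its Floer complex is a sum $\alpha=\sum a_xx$, with $a_x\in\mathbb Q$, having finitely many terms above any given action. We write $x\in\alpha$ if $a_x\neq0$, and put $\lambda_H(\alpha)=\max_{x\in\alpha}\mathcal A_H(x)$. A *fundamental cycle* is a cycle representing $1\in QH^*(M)$. By definition, $\rho(H)$ is the infimum of $\lambda_H$ over these cycles.

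Besides Gromov–Floer compactness, we use three standard facts.

**(a) Cap action** [Fl], [LO], [PSS]. Let $q\notin\operatorname{Fix}\phi$, and let $\mathbf J=\{J_{\tau,t}\}$ be a generic perturbation of $J$ supported in $|\tau|\le1$. For $x,y$ of index difference $2n$, let $n_q(x,y)$ be the signed number of $\mathbf J$-trajectories from $x$ to $y$ with $u(0,0)=q$. Then $C_q(x)=\sum_y n_q(x,y)y$ is a chain map. On homology it is independent of $q$ and $\mathbf J$, and it commutes with continuation maps.

**(b) Duality** [Sc], [EP]. Put $\widetilde H(t,x)=-H(1-t,x)$ and $\widetilde J_t=J_{1-t}$. Time reversal $y\mapsto\widetilde y$ identifies the capped orbits of $H$ with those of $\widetilde H$, and $\mathcal A_{\widetilde H}(\widetilde y)=-\mathcal A_H(y)$. The pairing
$$
\Big\langle\sum a_yy,\ \sum b_y\widetilde y\Big\rangle=\sum a_yb_y
$$
is a finite sum, descends to homology, and is preserved by continuation maps.

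**(c) Small Morse functions** [SZ], [HS], [Oh1]. Let $f$ be a Morse function of mean zero, Morse–Smale for the metric of a compatible $J_0$, and let $\epsilon>0$ be small. The one-periodic orbits of $\epsilon f$ are the critical points of $f$. The trajectories of $(\epsilon f,J_0)$ between trivially capped orbits are the $t$-independent gradient lines of $\epsilon f$, and they are regular. For regular $J$ near $J_0$, the Morse fundamental cycle of $-f$ is a fundamental cycle of $\epsilon f$, up to possible terms of action less than $-\epsilon(\max f-\min f)$.

The flows of $\overline H$ and $\widetilde H$ are homotopic with fixed ends, through the paths
$$
t\mapsto\phi_H^{s(1-t)}\circ\big(\phi_H^{s+(1-s)t}\big)^{-1},\qquad 0\le s\le1.
$$
Since $\rho$ is invariant under such homotopies ([Theorem II, Oh1], [§2, U2]), we have
$$
\gamma(H)=\rho(H)+\rho(\widetilde H).\tag{6.2}
$$

*6.2. A trajectory through a given point*

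**Proposition 6.1.** *Let $(H,J)$ be Floer regular and $q\notin\operatorname{Fix}\phi$. Let $\alpha$ and $\beta$ be fundamental cycles of $(H,J)$ and $(\widetilde H,\widetilde J)$. Then for some $x\in\alpha$ and $\widetilde y\in\beta$ there is a broken trajectory of (6.1) from $x$ to $y$, possibly with sphere bubbles, which passes through $q$ at $t=0$. Its total energy is at most $\lambda_H(\alpha)+\lambda_{\widetilde H}(\beta)$.*

*Proof.* By (a) and (b), the number $N=\langle C_q\alpha,\beta\rangle$ is independent of all choices, including that of $H$. We compute it for $\epsilon f$, where $f$ has a single local minimum $p_-$ and a single local maximum $p_+$.

A pair $(x,\widetilde y)$ contributes to $N$ only if the sum of its two actions, which is an energy, is nonnegative. So the extra terms in (c) do not contribute, and $N=\pm n_q(p_-,p_+)$.

Choose $q$ on a gradient line from $p_-$ to $p_+$. By (c), this line is the only $J_0$-trajectory from $p_-$ to $p_+$ with $u(0,0)=q$. It is transversely cut out, because evaluation identifies the parametrized gradient lines from $p_-$ to $p_+$ with an open subset of $M$. No broken gradient line passes through $q$, and for small $\epsilon$ there is too little energy for bubbling. The count therefore persists for $\mathbf J$ near $J_0$, and $N=\pm1$.

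Return to the given data. Since $N\ne0$, for every generic $\mathbf J$ there is a trajectory with $u(0,0)=q$ from some $x\in\alpha$ to some $y$ with $\widetilde y\in\beta$. Its energy satisfies
$$
0\le\mathcal A_H(x)+\mathcal A_{\widetilde H}(\widetilde y)\le\lambda_H(\alpha)+\lambda_{\widetilde H}(\beta).
$$
The first inequality bounds both actions from below, so only finitely many pairs $(x,y)$ occur. Let $\mathbf J\to J$ along a sequence for which the pair is constant, and apply Gromov–Floer compactness. ∎

*Proof of Theorem II.* The homological area [§6, Oh2] is obtained by minimizing the energy over the cycles $\alpha,\beta$ and over the broken trajectories through $q$ joining them as in Proposition 6.1. One then takes the supremum over $q\notin\operatorname{Fix}\phi$ and over the $J'$ for which the Floer complex is defined. By Proposition 6.1 and (6.2), the infimum is at most $\gamma(H)$ for every $H\mapsto\phi$. Hence $A(\phi;1)\le\gamma(\phi)$.

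In Proposition 6.1, the point $q$ lies either on a non-constant $J'_0$-holomorphic bubble or on a cylinder component at $t=0$. In the second case the corresponding solution of (1.3) is non-constant, because $q\notin\operatorname{Fix}\phi$.

Now let $J'$ be arbitrary. Choose $H_k\mapsto\phi$ with $\gamma(H_k)\to\gamma(\phi)$, and families $J'^{(k)}\to J'$ which give Floer regular pairs. Applying the above to nearly minimizing cycles, we obtain for each $k$ a non-constant curve through $q$, of one of the two types, with area at most $\gamma(H_k)+1/k$. By compactness, a subsequence has a connected limit for $J'$ which passes through $q$ at $t=0$ and has area at most $\gamma(\phi)$. As before, some non-constant component of this limit contains $q$. This proves the first assertion, and with it $A(\phi)\le\gamma(\phi)$. ∎
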